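\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Coefficient majorants in the polydisc algebra\\ and random polynomials under representing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kislyakov proved in 1981 that every square summable family is dominated by the Taylor coefficients of a function in the disc or bidisc algebra. We study the corresponding problem in any number of variables. We show that such a function exists if the Paley--Zygmund condition holds uniformly on dyadic slabs, rather than on the whole index set. For families with power decay on dyadic boxes, this gives the full range permitted by square summability. The main tool is an inequality for random polynomials which holds simultaneously for all representing measures of the origin. The problem for arbitrary square summable families is not resolved here.
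\end{abstract}

\tableofcontents

\section{Introduction}

Let $A(\D^n)$ be the polydisc algebra, regarded as the closure of the analytic polynomials in $C(\T^n)$. We call $f\in A(\D^n)$ a \emph{majorant} of a scalar family $a=(a_\alpha)_{\alpha\in\N_0^n}$ if
\[
|\widehat f(\alpha)|\ge |a_\alpha|,\qquad \alpha\in\N_0^n.
\]
Only square summable families can have a majorant. For continuous functions with unrestricted spectrum there is no further obstruction, by a theorem of de Leeuw, Kahane and Katznelson \cite{LKK}; see also \cite{Naz}. The analytic case is harder, because large values of a function cannot simply be cut off. The following result is from \cite{Kis}; see also \cite{Bou}.

\begin{Theo}[Kislyakov]\label{old}
For $n=1$ and $n=2$, every $a\in\ell_2(\N_0^n)$ has a majorant.
\end{Theo}

The problem is whether this remains true for $n\ge3$. We know of no published answer in any of these dimensions. In two variables, analytic truncation is available in a strong form, namely the $K$-closedness theorem of Kislyakov and Xu \cite{KX}. Its analogue for $n>2$ is recorded as an open problem in \cite{KZ}.

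For arbitrary $n$, a random choice of signs gives a majorant under the Paley--Zygmund condition
\begin{equation}\label{PZ}
\sum_{\alpha\in\N_0^n}|a_\alpha|^2\log^\gamma(2+|\alpha|)<\infty\quad\text{for some }\gamma>1,
\end{equation}
where $|\alpha|=\alpha_1+\dots+\alpha_n$ (see \cite{Kah}). Our main result says that it is enough to bound this sum on each of the \emph{dyadic slabs}
\[
\Delta_{i,s}=\{\alpha\in\N_0^n\colon 2^s\le\alpha_i+1<2^{s+1}\},\qquad 1\le i\le n,\ s\in\N_0.
\]

\begin{Theo}\label{main}
Let $n\in\N$ and $\gamma>1$. Every family $a$ with
\begin{equation}\label{slab}
\sup_{i,s}\sum_{\alpha\in\Delta_{i,s}}|a_\alpha|^2\log^\gamma(2+|\alpha|)\le1
\end{equation}
has a majorant $f\in A(\D^n)$ with $\|f\|_\infty\le C(n,\gamma)$. For $\gamma=1$ this is false in every dimension.
\end{Theo}

For families spread evenly over the slabs, this removes a full power of the logarithm from \eqref{PZ}. For instance, let the $\ell_2$-norm of $a$ on the dyadic box with index $k\in\N_0^n$ be $(1+|k|)^{-\beta}$, with an arbitrary distribution inside each box. Condition \eqref{PZ} requires $\beta>(n+1)/2$. Theorem~\ref{main} gives a majorant for all $\beta>n/2$, that is, exactly when $a\in\ell_2$ (Corollary~\ref{boxes}).

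The proof rests on an estimate for Lumer's Hardy norm \cite{Lum}. A probability measure $\mu$ on $\T^n$ is \emph{representing} if $\int f\,d\mu=f(0)$ for all $f\in A(\D^n)$. Put
\[
N_q(f)=\sup_{\mu\text{ representing}}\|f\|_{L_q(\mu)},
\qquad
\sigma(a)=\sup_{i,s}\Big(\sum_{\alpha\in\Delta_{i,s}}|a_\alpha|^2\Big)^{1/2}.
\]
Throughout, $(r_\alpha)$ denotes a family of independent uniform signs.

\begin{Theo}\label{random}
Let $n\in\N$, $2\le q<\infty$ and $\varepsilon>0$. For every $d\ge2$ and every family $a$ supported in $\{0,\dots,d\}^n$,
\[
\E\,N_q\Big(\sum_\alpha r_\alpha a_\alpha z^\alpha\Big)\le C(n,q,\varepsilon)\,(\log d)^{1/2+\varepsilon}\,\sigma(a).
\]
\end{Theo}

The exponent $1/2$ cannot be lowered. If $a$ is evenly spread, then $\sqrt{\log d}\,\sigma(a)$ is comparable to $\|a\|_2$. The theorem is then a Khinchine inequality for all representing measures at once, up to a factor $(\log d)^\varepsilon$.

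The difficulty is that a representing measure may couple the variables in such a way that none of the $n$ Littlewood--Paley decompositions behaves like a martingale. We show that two pieces of a polynomial in incomparable frequency positions are almost never large together. The large pieces therefore form a random chain, along which a martingale argument can be recovered.

Section~\ref{model} carries this out in a product model, and Section~\ref{signs} estimates the resulting bound for random signs. Section~\ref{transfer} returns to the polydisc and proves Theorem~\ref{random}. In Section~\ref{apps} we deduce Theorem~\ref{main} and its consequences, and explain why the argument does not reach all of $\ell_2$.

\section{Preliminaries}

We write $[L]=\{1,\dots,L\}$. Constants denoted by $C$ may change from line to line.

\medskip
\noindent{\bf Random sums.}
If $\sum|a_j|^2\le1$, then Khinchine's inequality gives $\E|\sum r_ja_j|^{2k}\le2^kk!$, and hence
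\begin{equation}\label{subg}
\E\exp\Big(\frac14\Big|\sum_jr_ja_j\Big|^2\Big)\le2.
\end{equation}
If the $\psi_j$ are trigonometric polynomials on $\T^n$ of degree at most $N\ge2$ in each variable, the Kahane--Salem--Zygmund inequality \cite[Chapter~6]{Kah} gives
\begin{equation}\label{KSZ}
\E\Big\|\sum_jr_j\psi_j\Big\|_\infty\le C(n)\sqrt{\log N}\,\Big(\sum_j\|\psi_j\|_\infty^2\Big)^{1/2}.
\end{equation}
We also use Burkholder's inequality \cite{Bur}: martingale differences $v_j$ satisfy $\|\sum v_j\|_q\le C(q)\|(\sum|v_j|^2)^{1/2}\|_q$ for $2\le q<\infty$.

\medskip
\noindent{\bf Annihilating measures.}
Let $\Omega$ be a compact metric space and $\mathcal B$ a closed subalgebra of $C(\Omega)$, not assumed to contain the constants. The notation $\mu\perp\mathcal B$ will always mean that $\mu$ is a \emph{probability} measure which annihilates $\mathcal B$. The first lemma is the classical duality behind Lumer's spaces; see \cite{Lum,Rud}.

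\begin{Lemm}\label{HB}
Let $w\in C(\Omega)$ be real, with $\int w\,d\mu\le1$ for all $\mu\perp\mathcal B$. Then $w\le2+\re h$ for some $h\in\mathcal B$.
\end{Lemm}

\begin{proof}
Otherwise the convex set $\{2-w+\re h\colon h\in\mathcal B\}$ misses the open cone of strictly positive functions. Separation gives a probability measure $\mu$ with $\int(2-w+\re h)\,d\mu\le0$ for all $h\in\mathcal B$. Then $\mu\perp\mathcal B$ and $\int w\,d\mu\ge2$, a contradiction.
\end{proof}

The second lemma applies a standard weak type argument to a product of two Cayley transforms.

\begin{Lemm}\label{excl}
For $j=1,2$, let $\mathcal B_j$ be a closed subalgebra of $C(\Omega)$, and let $w_j\ge0$ be continuous with $\int w_j\,d\nu\le1$ for all $\nu\perp\mathcal B_j$. If a probability measure $\mu$ annihilates all products $h_1h_2$ with $h_j\in\mathcal B_j$, then
\[
\mu(w_1\ge t,\ w_2\ge t)\le81/t,\qquad t>0.
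\]
\end{Lemm}

\begin{proof}
We may assume $t\ge1$. Choose $h_j\in\mathcal B_j$ with $w_j\le2+\re h_j$, and put $\Theta_j=h_j/(4+h_j)$. By Runge's theorem, $\Theta_j\in\mathcal B_j$. Moreover $|\Theta_j|\le1$ everywhere, and $|1-\Theta_j|\le4/t$ where $w_j\ge t$.

Let $H=1-(1-1/t)\Theta_1\Theta_2$. The geometric series shows that $\int H^{-1}d\mu=1$. We have $\re H\ge1/t$ everywhere, and $|H|\le9/t$ on the set in question. Thus $\re H^{-1}$ is positive, and is at least $t/81$ on that set.
\end{proof}

\section{An inequality in a product model}\label{model}

Our model is a multiparameter version of the Hardy martingales of \cite{Gar}, with additional discrete coordinates. Fix integers $n,m\ge1$ and $L\ge2$, and put $J=\lceil L^{1/m}\rceil$, so that $2\le J\le L\le J^m$. For $i\in[n]$ let $X_i$ be a nonempty finite set of words of length $L$, and set
\[
\Omega=\prod_{i=1}^n(X_i\times\T^L).
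\]
The $s$th letter $x_{i,s}$ and the number $b_{i,s}\in\T$ are the coordinates of \emph{level} $s$ in \emph{direction} $i$. We consider functions
\begin{equation}\label{F}
F=\sum_{\tau\in[L]^n}\varphi_\tau(x)\,b^\tau,\qquad b^\tau=\prod_{i=1}^nb_{i,\tau_i},
\end{equation}
where $\varphi_\tau$ depends only on the letters $x_{i,s}$ with $s\le\tau_i$.

A \emph{box} is a product $B=B_1\times\dots\times B_n$ of nonempty intervals of $[L]$. We write $F_B$ for the part of \eqref{F} with $\tau\in B$. The letter $S$ always denotes a nonempty subset of $[n]$, and $\ell_S(B)=\sum_{i\in S}|B_i|$.

\subsection{Algebras and chains}

A function on $\Omega$ is \emph{$(S,B)$-predictable} if it depends only on the levels $s<\min B_i$ in the directions $i\in S$, and on the levels $s\le\max B_i$ in the directions $i\notin S$.

Let $\A_S(B)$ be the closed linear span in $C(\Omega)$ of the functions
\begin{equation}\label{gen}
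\psi\prod_{i\in S}b_{i,s_i}^{k_i},\qquad s_i\in B_i,\quad k_i\ge1,
\end{equation}
where $\psi$ is continuous and subject to two restrictions:
\begin{itemize}
\item for $i\in S$, it depends in direction $i$ only on $x_{i,s_i}$ and the levels $s<s_i$;
\item for $i\notin S$, it depends in direction $i$ only on the levels $s\le\max B_i$.
\end{itemize}
A product of two such functions is again of this form, with the larger of the two values of $s_i$ in each direction. So $\A_S(B)$ is an algebra, and it increases with $B$.

This algebra contains $\psi F_B$ for every continuous $(S,B)$-predictable $\psi$. Hence, if $\mu\perp\A_S(B)$, the image of the measure $F_B\mu$ on the space of predictable coordinates is zero. In other words,
\begin{equation}\label{orth}
\int\psi F_B\,d\mu=0\quad\text{for all bounded Borel $(S,B)$-predictable }\psi.
\end{equation}

The \emph{rank} of $B$ is $\sum_i\lceil\log_J|B_i|\rceil$, which is at most $nm$. Call $(S,B)$ \emph{terminal} if $|S|=1$, or if $|B_i|=1$ for some $i\in S$.

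Suppose that $(S,B)$ is not terminal. For $i\in S$ with $J^{k-1}<|B_i|\le J^k$, cut $B_i$ into consecutive intervals of length $J^{k-1}$, the last one possibly shorter. Leave the other sides unchanged. This divides $B$ into at most $J^n$ boxes of smaller rank, called \emph{cells}.

For two cells we write $c\le c'$ if, for every $i\in S$, the side $c_i$ equals $c_i'$ or lies to its left. We write $c\ll c'$ if it lies to the left for every $i\in S$.

A \emph{chain} is a set of pairwise comparable cells. We list it increasingly and divide it into \emph{runs}. The first run begins with the least cell. A run beginning with $c$ ends just before the first cell $c'\gg c$, which begins the next run. The \emph{hull} $Q_j$ of the $j$th run is the union of all cells of $B$ lying between the first and the last cell of that run.

\begin{Lemm}\label{chains}
Let $(S,B)$ be non-terminal.
\begin{itemize}
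\item[\rm(i)] If the cells $c,c'$ are incomparable, there are nonempty proper subsets $S',S''$ of $S$ with $\A_{S'}(c)\cdot\A_{S''}(c')\subset\A_S(B)$.
\item[\rm(ii)] The hulls of a chain are disjoint boxes of smaller rank than $B$, and $\sum_j\ell_S(Q_j)\le2\ell_S(B)$.
\end{itemize}
\end{Lemm}

\begin{proof}
(i) Let $S'$ consist of those $i\in S$ for which $c_i$ equals $c'_i$ or lies to its right, and define $S''$ symmetrically. These sets cover $S$. By incomparability, both are nonempty and proper.

Multiply a generator of $\A_{S'}(c)$ by one of $\A_{S''}(c')$. For $i\in S'\setminus S''$, the second factor involves only levels below $\min c_i$ in direction $i$, and the case $i\in S''\setminus S'$ is symmetric. For $i\in S'\cap S''$ we take the larger of the two values of $s_i$. So the product has the form \eqref{gen}.

(ii) Let $e_j$ and $e_j'$ be the first and last cells of the $j$th run. Since $e_j\le e_j'$ holds and $e_j\ll e_j'$ does not, they share a side in some direction $i\in S$. Hence $Q_j$ has smaller rank than $B$.

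The hulls are disjoint because $e_j'\le e_{j+1}$ and $e_j'\ne e_{j+1}$. Finally, $e_j'\le e_{j+1}\ll e_{j+2}$. So in each direction $i\in S$ the sides of the even hulls are disjoint, and so are those of the odd hulls.
\end{proof}

\subsection{Predictable bounds}

We define continuous functions $V_S(B)$ and $M_S(B)$ by recursion on the rank.

If $(S,B)$ is terminal, let $i$ be the only element of $S$, or else the least $i\in S$ with $|B_i|=1$. With $B[s]=\{\tau\in B\colon\tau_i=s\}$, put
\[
V_S(B)=1+\sum_{s\in B_i}|F_{B[s]}|^2.
\]
If $(S,B)$ is not terminal, let $V_S(B)$ be the pointwise maximum of the functions
\begin{equation}\label{V}
\sum_jM_S(Q_j)^2\qquad\text{and}\qquad M_{S'}(c)^2.
\end{equation}
Here $(Q_j)$ ranges over the sequences of hulls of all chains, $c$ over all cells, and $S'$ over the nonempty proper subsets of $S$.

In both cases we put
\[
M_S(B)(\omega)=\max_{\omega'}V_S(B)(\omega')^{1/2},
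\]
where $\omega'$ agrees with $\omega$ in all $(S,B)$-predictable coordinates.

By induction, $V_S(B)$ involves only levels $s\le\max B_i$ in each direction $i$. The function $M_S(B)$ is $(S,B)$-predictable, and $M_S(B)^2\ge V_S(B)\ge1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{crude}
|F_B|\le\sqrt L\,M_{\{i\}}(B),\qquad i\in[n].
\end{equation}

\begin{Theo}\label{core}
For $2\le q<\infty$ and $\eta>0$ there is $C=C(n,m,q,\eta)$ such that, for all $S$, all $B$ and all $\mu\perp\A_S(B)$,
\[
\big\|F_B/M_S(B)\big\|_{L_q(\mu)}\le C\,L^\eta J^{n(|S|-1)}.
\]
\end{Theo}

The division into heavy and light cells in the proof is in the spirit of the argument of Marcus and Tardos for forbidden matrix patterns \cite{MT}.

\begin{proof}
We use induction on the rank, for all $S$, $q$ and $\eta$ simultaneously. There are at most $nm$ steps, so the constants do not depend on $L$. Write $M=M_S(B)$.

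If $S=\{i\}$, then by \eqref{orth} the functions $F_{B[s]}/M$ are martingale differences under $\mu$. Their square function is at most $1$, and Burkholder's inequality applies. In the other terminal case, $|F_B|\le M$.

Now let $(S,B)$ be non-terminal. We may assume that $q$ is an even integer. Put
\[
\theta=L^\eta J^{n(|S|-2)},\qquad K=J^n\theta,
\]
and call a cell $c$ \emph{heavy} at a point if $|F_c|\ge\theta M$ there. By \eqref{V} and \eqref{crude}, every cell satisfies $|F_c|\le\sqrt L\,M$.

\medskip
\noindent\emph{Step 1: the heavy cells form a chain.}
Let $G$ be the set of points at which the heavy cells form a chain, and at which $|F_Q|\le KM_S(Q)$ for every box $Q\subset B$ of smaller rank. We claim that
\begin{equation}\label{good}
\mu(\Omega\setminus G)\le C\,L^{-(n+1)q}.
\end{equation}
Apply the induction hypothesis with a large exponent $p$ and with $\eta/2$, and call its constant $C_p$. Put $t=(L^{\eta/2}/C_p)^p$. Since $\mu\perp\A_S(Q)$, the condition on a given $Q$ fails with probability at most $1/t$.

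Let $c,c'$ be incomparable, and take $S',S''$ from Lemma~\ref{chains}(i). The function
\[
w_1=\Big(\frac{|F_c|}{C_pL^{\eta/2}J^{n(|S|-2)}M_{S'}(c)}\Big)^p
\]
has integral at most $1$ for every $\nu\perp\A_{S'}(c)$. Since $M\ge M_{S'}(c)$, we have $w_1\ge t$ wherever $c$ is heavy. Define $w_2$ in the same way from $c'$ and $S''$. By Lemma~\ref{excl}, both cells are heavy with probability at most $81/t$.

There are at most $L^{2n}$ boxes and at most $L^{2n}$ pairs of cells. Taking $p$ large enough gives \eqref{good}.

\medskip
\noindent\emph{Step 2: cancellation along the chain.}
We treat the real part of $F_B$; the imaginary part is handled identically. Let $u_c=\re F_c/M$. At a point of $G$, divide the chain of heavy cells into runs, and let $v_j$ be the sum of the $u_c$ over the $j$th run. Put $v_j=0$ for all other integers $j$, and set
\[
W_j=\sum_{k\le j}v_k,\qquad W_*=\max_j|W_j|.
\]
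The heavy cells in the hull $Q_j$ are exactly those of the $j$th run. If $Q_j$ consists of $n_j$ cells, then $|v_j|\le KM_S(Q_j)/M+\theta n_j$. Since $\sum n_j\le J^n$, it follows from \eqref{V} that on $G$
\begin{equation}\label{square}
\Big(\sum_jv_j^2\Big)^{1/2}\le2K,\qquad |\re F_B|/M\le W_*+K.
\end{equation}

Fix $\lambda>0$. For each cell $c$ we define a function $U_c$ on all of $\Omega$. Consider the heavy cells $c'\ll c$. If they do not form a nonempty chain, put $U_c=0$. Otherwise divide them into runs, discard the last run, and add up the $u_{c'}$ run by run. If every resulting partial sum has modulus at most $\lambda$, let $U_c$ be the total; if not, put $U_c=0$.

The function $U_c$ is bounded, Borel and $(S,c)$-predictable. So \eqref{orth} yields
\begin{equation}\label{zero}
\int\sum_cu_cU_c^{q-1}\,d\mu=0.
\end{equation}
The integrand is bounded in modulus by $L^{(n+1)q}$. By \eqref{good}, its integral over $G$ is therefore bounded by a constant.

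We now evaluate the integrand on $G$. Let $T$ be the first index with $|W_T|>\lambda$, and $T=\infty$ if there is none. For any cell $c$, the heavy cells $c'\ll c$ form an initial segment of the heavy chain. Its runs are the original runs, except that the last may be shortened. Hence $|U_c|\le W_*$.

Suppose that $c$ belongs to the $j$th run. If $j=1$, the segment is empty. If $j\ge2$, it contains the first cell of run $j-1$ but not the first cell of run $j$. In both cases $U_c=W_{j-2}$ if $j\le T+1$, and $U_c=0$ otherwise. The cells which are not heavy satisfy $|u_c|<\theta$, so on $G$
\[
\Big|\sum_cu_cU_c^{q-1}-\sum_{j\le T+1}W_{j-2}^{q-1}v_j\Big|\le KW_*^{q-1}.
\]
The mean value theorem gives
\[
\big|W_j^q-W_{j-1}^q-qW_{j-2}^{q-1}v_j\big|\le q^2W_*^{q-2}(|v_{j-1}|+|v_j|)|v_j|.
\]
We sum over $j\le T+1$, integrate, and use \eqref{square} and \eqref{zero}. The result is
\begin{equation}\label{stopped}
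\int_GW_{T+1}^q\,d\mu\le C+\int_G\big(qKW_*^{q-1}+8q^2K^2W_*^{q-2}\big)\,d\mu,
\end{equation}
with $C$ independent of $\lambda$.

\medskip
\noindent\emph{Step 3: the maximal function.}
Let $Z=\max(1,W_*/K)$ on $G$ and $Z=1$ elsewhere, so that $1\le Z\le L^{n+1}$. Take $\lambda=tK$ with $t\ge4$. Where $Z>t$, we have $T<\infty$ and
\[
|W_{T+1}|\ge tK-2K\ge tK/2.
\]
Since $q$ is even and $K\ge1$, inequality \eqref{stopped} implies
\[
t^q\mu(Z>t)\le C\int Z^{q-1}d\mu\le C\|Z\|_q^{q-1}.
\]
Integration against $q\,dt/t$ over $[4,L^{n+1}]$ gives $\|Z\|_q^q\le C\log L\,\|Z\|_q^{q-1}$, and so $\|Z\|_q\le C\log L$. By \eqref{good} and \eqref{square},
\[
\|\re F_B/M\|_q\le2K\|Z\|_q+L^{n+1}\mu(\Omega\setminus G)^{1/q}\le CL^{2\eta}J^{n(|S|-1)}.
\]
As $\eta$ was arbitrary, the induction is complete.
\end{proof}

\section{A probabilistic estimate}\label{signs}

For $S=[n]$ and $B=[L]^n$ there are no predictable coordinates. Thus $M(F):=M_{[n]}([L]^n)$ is a number, and it does not involve any measure. We now estimate it for random signs.

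\begin{Prop}\label{entropy}
Assume that every initial segment of a word in $X_i$, including the empty one, has at most $L^A$ continuations by one letter. Let
\[
F=\sum_\alpha r_\alpha\phi_\alpha(x)\,b^{\tau(\alpha)}
\]
be a finite sum, where $\phi_\alpha$ depends only on the $x_{i,s}$ with $s\le\tau_i(\alpha)$, and
\begin{equation}\label{normal}
\sum_{\alpha\colon\tau_i(\alpha)=s}\|\phi_\alpha\|_\infty^2\le1,\qquad i\in[n],\ s\in[L].
\end{equation}
Then $\E M(F)\le C(n,m,A)\sqrt{L\log L}$.
\end{Prop}

\begin{proof}
Put $\kappa_\rho=2^{-n(\rho+1)-2}$ for $\rho\ge-1$. We show by induction that for all boxes of rank at most $\rho$, all $S$, and each fixed $\omega$,
\begin{equation}\label{mgf}
\E\exp\big(\kappa_\rho M_S(B)(\omega)^2\big)\le L^{C_\rho\ell_S(B)},
\end{equation}
where $C_\rho$ depends only on $\rho$, $n$ and $A$. For the full box, Jensen's inequality then gives the proposition.

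Write $\ell=\ell_S(B)$. We first check that, for each fixed $\omega$,
\begin{equation}\label{mgfV}
\E\exp\big(\kappa_{\rho-1}V_S(B)(\omega)\big)\le L^{C\ell}.
\end{equation}
In the terminal case the sums $F_{B[s]}(\omega)$ are independent. By \eqref{subg} and \eqref{normal}, the expectation is at most $e^{1/4}2^\ell$.

In the non-terminal case, we bound the exponential of the maximum in \eqref{V} by the sum of the exponentials. The variable $M_S(Q)(\omega)$ involves only the signs with $\tau(\alpha)\in Q$. For the hulls of a fixed chain these variables are therefore independent. By the induction hypothesis and Lemma~\ref{chains}(ii), the chain contributes at most $L^{2C_{\rho-1}\ell}$. A chain has at most $\ell$ cells, so there are at most $L^{n\ell}$ nonempty chains. There are also at most $L^{2n}$ pairs $(S',c)$, each contributing at most $L^{C_{\rho-1}\ell}$. This proves \eqref{mgfV}.

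It remains to take the maximum over $\omega'$. The only free coordinates that matter are those of the levels $s\in B_i$ with $i\in S$. Their letters can be chosen in at most $L^{A\ell}$ ways.

For the circle coordinates, observe that $F_B$ is linear in each vector $b_i=(b_{i,s})_s$. So the recursive formulas make sense for $b_i\in\mathbb C^L$, with the maxima still taken over $\T$. By induction, $V_S(B)$ and $M_S(B)^2$ have three properties as functions of each $b_i$ separately:
\begin{itemize}
\item they involve only the entries with $s\in B_i$;
\item they are convex;
\item they increase at most by a factor $2$ when $b_i$ is multiplied by $\sqrt2$.
\end{itemize}
The circle lies in the convex hull of $\sqrt2$ times the fourth roots of unity. Therefore
\[
M_S(B)(\omega)^2\le2^n\max_{\omega'\in\mathcal N}V_S(B)(\omega'),
\]
where $\mathcal N\subset\Omega$ does not depend on the signs and has at most $(4L^A)^\ell$ points. Since $2^n\kappa_\rho=\kappa_{\rho-1}$, summing \eqref{mgfV} over $\mathcal N$ proves \eqref{mgf}.
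\end{proof}

\section{Transference to the polydisc}\label{transfer}

We pass from $\Omega$ to $\T^n$ by a positive kernel. Its circle part is a Riesz product, as in the classical transference for lacunary series \cite{Mey}. Its discrete part records the position of $z$ with increasing accuracy.

\begin{proof}[Proof of Theorem~\ref{random}]
Let $f=\sum r_\alpha a_\alpha z^\alpha$ and $L=\lceil\log_2d\rceil+1$. For $k\in\{4,5,6,7\}$ and $e\in\{0,1,2\}$ consider the intervals
\[
[kw_s,(k+1)w_s),\qquad w_s=2^e8^{s-1},\quad s\in[L].
\]
These twelve families are disjoint and cover $[4,d+4]$. After splitting $a$ into $12^n$ parts, we may assume that only one family occurs in each direction. Thus every $\alpha$ in the support satisfies
\[
\alpha_i+4=k_iw_{i,s}+j_i(\alpha),\qquad s=\tau_i(\alpha),\quad 0\le j_i(\alpha)<w_{i,s}.
\]
The set $\{\tau_i(\alpha)=s\}$ meets at most two of the slabs $\Delta_{i,t}$. By homogeneity we assume $\sigma(a)=4^{-n}/\sqrt2$.

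\medskip
\noindent\emph{The kernel.}
Let $K_N(z)=\sum_{|j|<N}(1-|j|/N)z^j$ be the Fej\'er kernel. Given $z\in\T^n$, choose independent random variables $\zeta_{i,s}$ and $b_{i,s}$ as follows, writing $w=w_{i,s}$. The variable $\zeta_{i,s}$ equals the $4w$th root of unity $\zeta$ with probability $K_{2w}(z_i\bar\zeta)/(4w)$. The variable $b_{i,s}$ has density $1+\re(b\,\bar z_i^{\,k_iw})$ on $\T$. Then
\begin{equation}\label{means}
\E_z\zeta_{i,s}^j=\Big(1-\frac j{2w}\Big)z_i^j\quad(0\le j<w),\qquad \E_zb_{i,s}=\frac12z_i^{k_iw},
\end{equation}
and $\E_zb_{i,s}^p=0$ for $p\ge2$. The bound $K_N(z)\le4/(N|1-z|^2)$ shows that $|\zeta_{i,s}-z_i|>L^2/w$ has probability at most $C/L^2$.

Put $x_{i,s}=\zeta_{i,s}$ if
\[
|\zeta_{i,t}-\zeta_{i,t-1}|\le9L^2/w_{i,t}\qquad\text{for all }2\le t\le s,
\]
and let $x_{i,s}$ be an extra letter $\dagger$ otherwise. The probability that $\dagger$ occurs anywhere is at most $C/L$, uniformly in $z$.

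Let $X_i$ consist of all words which this rule can produce. Each initial segment has at most $CL^2$ continuations. So the branching assumption of Proposition~\ref{entropy} holds with an absolute constant $A$.

Define $P\colon C(\Omega)\to C(\T^n)$ by $PG(z)=\E_zG(x,b)$. This operator is positive and $P1=1$. Its values are trigonometric polynomials of degree at most $8^{L+1}$ in each variable.

We claim that $P$ maps $\A_{[n]}([L]^n)$ into the analytic polynomials vanishing at $0$. It suffices to consider a generator \eqref{gen}. In direction $i$, the levels above $s=s_i$ integrate out. Integration in $b_{i,s}$ gives either $0$ or $z_i^{k_iw_{i,s}}/2$. The product of the remaining densities has degree in $z_i$ at most
\[
2w_{i,s}+\sum_{t<s}9w_{i,t}<\Big(2+\frac97\Big)w_{i,s}<k_iw_{i,s}.
\]
So only positive powers of $z_i$ occur, which proves the claim. Consequently $P^*\mu\perp\A_{[n]}([L]^n)$ for every representing measure $\mu$.

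\medskip
\noindent\emph{Lifting the polynomial.}
With the convention $\dagger^j=0$ for all $j\ge0$, put
\[
\lambda_\alpha=\prod_{i=1}^n\frac12\Big(1-\frac{j_i(\alpha)}{2w_{i,\tau_i(\alpha)}}\Big)\ge4^{-n},
\qquad
\phi_\alpha=\frac{a_\alpha}{\lambda_\alpha}\prod_{i=1}^nx_{i,\tau_i(\alpha)}^{j_i(\alpha)}.
\]
Then $F=\sum r_\alpha\phi_\alpha b^{\tau(\alpha)}$ satisfies \eqref{normal}. By \eqref{means},
\[
P(\phi_\alpha b^{\tau(\alpha)})=(z_1\cdots z_n)^4a_\alpha z^\alpha+\psi_\alpha,\qquad\|\psi_\alpha\|_\infty\le C|a_\alpha|/L,
\]
where the error comes from the event that $\dagger$ occurs. Since $\|a\|_2\le\sqrt L$, inequality \eqref{KSZ} gives $\E\|\sum r_\alpha\psi_\alpha\|_\infty\le C$.

Finally, $|PF|^q\le P|F|^q$. Theorem~\ref{core}, applied to the measures $P^*\mu$, shows that for every choice of signs
\[
N_q(f)\le CL^\eta J^{n^2}M(F)+\Big\|\sum_\alpha r_\alpha\psi_\alpha\Big\|_\infty.
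\]
Choose $\eta=\varepsilon/3$ and $m\ge3n^2/\varepsilon$. Since $J\le2L^{1/m}$, Proposition~\ref{entropy} yields $\E N_q(f)\le CL^{1/2+\varepsilon}$.
\end{proof}

\section{Applications}\label{apps}

\subsection{Analytic truncation}

A bound for $N_q$ provides an analytic cut-off function, by the same mechanism as in Forelli's lemma (see \cite[Chapter~9]{Rud}). From now on, $L_p$-norms refer to Haar measure on $\T^n$.

\begin{Prop}\label{trunc}
Let $0<\varepsilon\le1$ and $d\ge3$, and let $a$ be supported in $\{0,\dots,d\}^n$. There are signs $r_\alpha$ and an analytic polynomial $g$, of degree at most $2d$ in each variable, such that
\[
\|g\|_\infty\le C(\log d)^{1/2+\varepsilon}\sigma(a),\qquad
\Big\|g-\sum_\alpha r_\alpha a_\alpha z^\alpha\Big\|_2\le\frac{C\sigma(a)}{\log d},
\]
where $C=C(n,\varepsilon)$.
\end{Prop}

\begin{proof}
Assume $\sigma(a)=1$, and put $q=16/\varepsilon$ and $\delta=(\log d)^{-8}$. By Theorem~\ref{random}, we can choose the signs so that $f=\sum r_\alpha a_\alpha z^\alpha$ satisfies
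\[
N_q(f)\le R:=C(\log d)^{(1+\varepsilon)/2}.
\]
Lemma~\ref{HB} gives $h\in A(\D^n)$ with $h(0)=0$ and $|f/R|^q\le2+\re h$ on $\T^n$. The function
\[
\Phi=\big(1+\delta(2+h)\big)^{-1/q}
\]
belongs to $A(\D^n)$. It satisfies $|\Phi|\le1$ and $|f\Phi|\le R\delta^{-1/q}=R(\log d)^{\varepsilon/2}$. Moreover,
\[
\|1-\Phi\|_4^4\le4\|1-\Phi\|_2^2\le8(1-\Phi(0))\le16\delta.
\]
Haar measure is representing, so $\|f\|_4\le R$. Hence $\|f-f\Phi\|_2\le2R\delta^{1/4}\le C/\log d$.

Let $g$ be the de la Vall\'ee Poussin mean of $f\Phi$ of order $d$ in each variable. This operation fixes $f$, is a contraction on $L_2$, and has norm at most $3^n$ on $C(\T^n)$.
\end{proof}

\subsection{Majorants}

It remains to repair the coefficients damaged by the truncation, as in \cite{LKK}. The error is so small that a single correction suffices.

\begin{proof}[Proof of Theorem~\ref{main}]
For $j\ge0$ let
\[
\Gamma_j=\{\alpha\colon2^j\le\log_2(2+|\alpha|)<2^{j+1}\},\qquad d_j=2^{2^{j+1}}.
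\]
By \eqref{slab}, $\sigma(a1_{\Gamma_j})\le C2^{-j\gamma/2}$. Apply Proposition~\ref{trunc} to $a1_{\Gamma_j}$, with $d=d_j$ and a fixed $\varepsilon<(\gamma-1)/2$. The resulting polynomials satisfy $\sum_j\|g_j\|_\infty\le C$. Their sum $g\in A(\D^n)$ has coefficients $r_\alpha a_\alpha+e_\alpha$.

The error contributed by $g_j$ has $\ell_2$-norm at most $C2^{-j}$. It is supported in $\{|\alpha|\le2nd_j\}$, so it meets $\Gamma_k$ only if $k\le j+C(n)$. Therefore $\|e1_{\Gamma_k}\|_2\le C2^{-k}$.

Put $c_\alpha=4|e_\alpha|$ if $|e_\alpha|>|a_\alpha|/2$, and $c_\alpha=0$ otherwise. By \eqref{KSZ} there are signs for which
\[
\Big\|\sum_{\alpha\in\Gamma_k}\pm c_\alpha z^\alpha\Big\|_\infty\le C2^{k/2}2^{-k}.
\]
These polynomials add up to some $h\in A(\D^n)$ with $\|h\|_\infty\le C$.

If $c_\alpha=0$, then $|\widehat g(\alpha)+\widehat h(\alpha)|\ge|a_\alpha|/2$. Otherwise this modulus is at least $3|e_\alpha|-|a_\alpha|>|a_\alpha|/2$. Thus $2(g+h)$ is a majorant.

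For $\gamma=1$, take $a_\alpha=s^{-1/2}$ at $\alpha=(2^s-1,\dots,2^s-1)$, $s\ge1$, and $a_\alpha=0$ elsewhere. A positive multiple of this family satisfies \eqref{slab}, but it is not square summable.
\end{proof}

For $k\in\N_0^n$, let $R_k=\bigcap_i\Delta_{i,k_i}$ be the corresponding dyadic box.

\begin{Coro}\label{boxes}
For $n\in\N$ and $\beta>0$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every family with $\|a1_{R_k}\|_2\le(1+|k|)^{-\beta}$ for all $k$ has a majorant;
\item[\rm(ii)] every such family is square summable;
\item[\rm(iii)] $\beta>n/2$.
\end{itemize}
\end{Coro}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii), and choose $1<\gamma<2\beta-n+1$. On $R_k$ we have $\log(2+|\alpha|)\le C(1+|k|)$. So each sum in \eqref{slab} is at most
\[
C\sum_{k'\in\N_0^{n-1}}(1+|k'|)^{\gamma-2\beta}<\infty,
\]
and Theorem~\ref{main} applies.
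\end{proof}

\subsection{Multipliers}

Suppose that a family $\xi$ satisfies
\begin{equation}\label{mult}
\sum_\alpha|\xi_\alpha\widehat f(\alpha)|\le\|f\|_\infty,\qquad f\in A(\D^n).
\end{equation}
Kislyakov \cite[Theorem~6]{Kis} showed that $\|\xi1_\Gamma\|_2\le C(n)\sqrt{\log d}$ for $\Gamma\subset\{0,\dots,d\}^n$. In \cite[Section~3]{DMP} this is derived by testing \eqref{mult} on random polynomials. Testing it on our majorants gives the following.

\begin{Coro}
If $\xi$ satisfies \eqref{mult}, then for all $d\ge2$, $\Gamma\subset\{0,\dots,d\}^n$ and $\varepsilon>0$,
\[
\|\xi1_\Gamma\|_2^2\le C(n,\varepsilon)(\log d)^{1/2+\varepsilon}\sigma(\xi1_\Gamma).
\]
In particular, if no slab carries more than the fraction $\lambda/\log d$ of $\|\xi1_\Gamma\|_2^2$, then $\|\xi1_\Gamma\|_2\le C(n,\varepsilon)\sqrt\lambda\,(\log d)^\varepsilon$.
\end{Coro}

\begin{proof}
By Theorem~\ref{main} with $\gamma=1+2\varepsilon$, the family $\xi1_\Gamma$ has a majorant of norm at most $C(\log d)^{1/2+\varepsilon}\sigma(\xi1_\Gamma)$. Insert it in \eqref{mult}.
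\end{proof}

\subsection{Limits of the method}

Let $n\ge2$ and $d=2^L$, and consider
\[
f(z)=\sum_{j=1}^Lr_jz_1^{2^j}z_2^{d-2^j}.
\]
By Sidon's theorem on lacunary series, for every choice of signs there is $w\in\T^n$ with $|f(w)|\ge cL$, where $c>0$ is absolute. Since $f$ is homogeneous, $|f|$ is constant on the circle $\{\zeta w\colon\zeta\in\T\}$. The uniform measure on this circle is representing. Hence $N_q(f)\ge cL$, whereas the coefficient family satisfies $\sigma(a)\le\|a\|_2=\sqrt L$.

This shows that the exponent $1/2$ in Theorem~\ref{random} is optimal. It also shows that $\sqrt{\log d}\,\sigma(a)$ cannot be replaced there by $\|a\|_2$. Families whose mass is concentrated on few slabs therefore need a further idea, and we leave the extension of Theorem~\ref{old} to all of $\ell_2(\N_0^n)$ undecided.

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{Some results on the bidisc algebra}, Ast\'erisque 131 (1985), 279--298.

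\bibitem{Bur} D.~L.~Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{DMP} A.~Defant, M.~Masty{\l}o and A.~P\'erez-Hern\'andez, \emph{Variants of a multiplier theorem of Kislyakov}, arXiv preprint, 2021.

\bibitem{Gar} D.~J.~H.~Garling, \emph{On martingales with values in a complex Banach space}, Math. Proc. Cambridge Philos. Soc. 104 (1988), 399--406.

\bibitem{Kah} J.-P.~Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Kis} S.~V.~Kislyakov, \emph{Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc}, Trudy Mat. Inst. Steklov. 155 (1981), 77--94.

\bibitem{KX} S.~V.~Kislyakov and Q.~Xu, \emph{Real interpolation and singular integrals}, St. Petersburg Math. J. 8 (1997), 593--615.

\bibitem{KZ} S.~V.~Kislyakov and I.~K.~Zlotnikov, \emph{Interpolation for intersections of Hardy-type spaces}, arXiv:1903.09959.

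\bibitem{LKK} K.~de Leeuw, J.-P.~Kahane and Y.~Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris 285 (1977), A1001--A1003.

\bibitem{Lum} G.~Lumer, \emph{Espaces de Hardy en plusieurs variables complexes}, C. R. Acad. Sci. Paris 273 (1971), A151--A154.

\bibitem{MT} A.~Marcus and G.~Tardos, \emph{Excluded permutation matrices and the Stanley--Wilf conjecture}, J. Combin. Theory Ser. A 107 (2004), 153--160.

\bibitem{Mey} Y.~Meyer, \emph{Endomorphismes des id\'eaux ferm\'es de $L^1(G)$, classes de Hardy et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 499--580.

\bibitem{Naz} F.~L.~Nazarov, \emph{The Bang solution of the coefficient problem}, St. Petersburg Math. J. 9 (1998), 407--419.

\bibitem{Rud} W.~Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

\end{thebibliography}
\end{document}
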